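# Tetraquark equations with an exact $q\bar q\leftrightarrow 2q2\bar q$ amplitude, and their chirally symmetric truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blankleider and Kvinikhidze [arXiv:2102.05818] showed that the coupled two-quark and four-quark equations of Santowsky *et al.* imply a reducible $q\bar q$ kernel. The equations since proposed in their place model the $q\bar q\leftrightarrow2q2\bar q$ transition, and are exact only because one term is defined to absorb every error. We determine the transition amplitude exactly. We prove that the resulting equations count each Feynman diagram once, and that the remaining term has no internal four-quark cut. We then obtain in closed form the smallest conserving kernel that contains the four-body ladder and is exact through third order. The corresponding tetraquark equations satisfy the vector and axial Ward–Takahashi identities.

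---

In 2012, Heupel, Eichmann and Fischer (HEF) [1] reduced the four-body equations of Khvedelidze and Kvinikhidze [2] to coupled meson-meson and diquark-antidiquark equations for a tetraquark. Quark-antiquark annihilation was added in one way by Kvinikhidze and Blankleider (KB) [3], and in another by Santowsky *et al.* (SEFWW) [4]. In 2021, Blankleider and Kvinikhidze [5] pointed out that the SEFWW equations lead to a $q\bar q$ Bethe-Salpeter kernel that is itself $q\bar q$-reducible.

The most general formulation to date is that of KB [6,7], who write the irreducible $q\bar q$ kernel as

$$K=\Delta+\bar A\,G^{(4)}_{ir}A. \tag{1}$$

Here $G^{(4)}_{ir}$ is the $q\bar q$-irreducible four-quark Green function, with kernel $K^{(4)}$, and $A$ describes the transition $2q2\bar q\leftarrow q\bar q$. Let $\Gamma^*$ be the tetraquark form factor defined by the residue of the $q\bar q$ Green function, and let $g=G_0\Gamma^*$, where $G_0$ is a product of dressed quark propagators $S$. The bound state equation $\Gamma^*=Kg$ then becomes

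$$\psi=K^{(4)}G_0\psi+Ag,\qquad \Gamma^*=\Delta g+\bar AG_0\psi. \tag{2}$$

In Refs. [6,7], $A$ is a model, and $\Delta$ is whatever restores exactness, corrections for overcounting included. The determination of $A$ was left open in Ref. [6], where it was expected to resemble the $\pi NN$ problem [8], whose solution needs special subtractions and three-body forces. Nor, to our knowledge, has the axial Ward–Takahashi identity been established for any of these coupled equations, although the $\sigma$ meson they describe is dominated by two pions.

Here we settle both questions, with the following results.

1. Equation (1) holds diagram by diagram, with $A$ given by Eq. (8) below and with $\Delta$ free of internal four-quark cuts. The same decomposition couples any $n$-quark system to $n+2$ quarks.
2. No subtraction is needed beyond the one already present in $K^{(4)}$ [2]. Any selection of the irreducible input diagrams gives a $q\bar q$-irreducible kernel without overcounting.
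3. The four-body ladder has a minimal conserving completion of the form (2), given by Eqs. (12)–(14). It satisfies the vector and axial Ward–Takahashi identities.

Several of our tools are known. The exposure of an extreme cut goes back to Taylor [9], and the lattice and ring structures of minimum cuts come from graph theory [10]. Coupled two- and four-body equations also follow from higher Legendre transforms [11,12]. Carrington *et al.* [12] computed their kernels at five loops in $\phi^4$ theory, where the lowest terms of Eq. (8) can be recognized; we know of no all-order characterization of these kernels by their cuts. That differentiating a vacuum functional preserves symmetries is due to Baym and, for chiral symmetry, to Munczek [13]. This method has been applied to the parquet self-energy [14] and to the quark-gluon vertex [15]. What is new in result 3 is a functional that generates the four-body ladder with correct counting.

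*Diagrams and cuts.* We integrate out gluons and ghosts, so that a vertex is a connected gluon correlator attached to two or more quark currents. Irreducibility thus refers to quark lines only. A single index labels quarks and antiquarks, and a product over $k$ lines includes $1/k!$. Fermion signs and factors of $i$ are absorbed in the Feynman weights.

A diagram has a vertex set $\mathcal V$, $n$ incoming legs and $m$ outgoing legs. Each leg either is attached to a vertex or is a *spectator*, running straight from the initial to the final state. For $Y\subset\mathcal V$, let $\partial Y$ be the number of lines, legs included, with exactly one end in $Y$. Since lines are dressed, only *skeleton* diagrams are allowed: $\partial Y\ge4$ for every nonempty $Y$.

A *cut* is a subset $Z\subset\mathcal V$. Its size $d(Z)$ is the number of lines separating $Z$ and the initial state (the earlier part) from the other vertices and the final state (the later part). Thus $d(\emptyset)=n$, $d(\mathcal V)=m$, and $d(Z)-n$ is even. A cut is *internal* if it contains every vertex with an incoming leg and no vertex with an outgoing leg. We use three elementary facts.

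(a) Counting lines gives

$$d(Z)+d(Z')=d(Z\cap Z')+d(Z\cup Z')+2e, \tag{3}$$

where $e\geq0$ is the number of lines between $Z\setminus Z'$ and $Z'\setminus Z$. Hence, in a family of cuts closed under union and intersection, those of minimum size are also closed under these operations, and any two of them have $e=0$.

(b) By Wick's theorem, a product $M_2G_0M_1$ contains a diagram, with its Feynman weight, once for each cut whose earlier part is in $M_1$ and whose later part is in $M_2$.

(c) Let two skeleton diagrams be joined along a cut $X$. Suppose that each nonempty $Y_1\subset X$ has at least two lines to the rest of $X$ or the initial state, and that the mirror condition holds for each nonempty $Y_2$ outside $X$. Then $\partial(Y_1\cup Y_2)\ge4$, so the result is a skeleton diagram. The condition on $Y_1$ holds if $Y_1$ carries two incoming legs. It also holds if $d(X\setminus Y_1)\ge d(X)$, for then at least half of the $\partial Y_1\geq4$ lines lead to the earlier side.

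*The exact decomposition.* Fix $n\ge2$, put $k=n+2$, and define the following sums of skeleton diagrams.

- $G^{(k)}_{ir}$ consists of the $k\leftarrow k$ diagrams with $d(Z)\ge k$ for all $Z$.
- $I^{(n)}$, the $n$-body force, consists of the $n\leftarrow n$ diagrams without spectators that have $d(Z)\ge k$ for all $Z\ne\emptyset,\mathcal V$. In particular $I^{(2)}=K$.
- $\Delta$ consists of the diagrams of $I^{(n)}$ with no internal cut of size $k$.
- $A$ consists of the $k\leftarrow n$ diagrams without spectators such that (A1) $d(Z)\ge k$ for every nonempty $Z$, and (A2) $d(Z)>k$ for every $Z\neq\mathcal V$ that contains all vertices with incoming legs. Its mirror image is $\bar A$.

We claim that

$$I^{(n)}=\Delta+\bar A\,G^{(n+2)}_{ir}A, \tag{4}$$

with each diagram occurring exactly once on the right. For $n=2$ this is Eq. (1), and for $n=3$ it couples baryons to pentaquarks.

To show this, take a diagram of $I^{(n)}$ that is not in $\Delta$. Its internal cuts are closed under union and intersection, and their minimum size is $k$. By (a), there is a smallest internal cut $X_-$ of size $k$, and a largest, $X_+$. The part before $X_-$ obeys (A1) by the irreducibility of the diagram, and (A2) by the minimality of $X_-$. Likewise the part after $X_+$ is in $\bar A$. Every cut between $X_-$ and $X_+$ is internal, so the middle part is in $G^{(k)}_{ir}$.

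Conversely, join any three diagrams from $A$, $G^{(k)}_{ir}$ and $\bar A$ along cuts $X_-\subset X_+$. Cuts between $X_-$ and $X_+$ have size at least $k$, so two applications of Eq. (3) give, for every $Z$,

$$d(Z)\ge d(Z\cap X_-)+d(Z\cup X_+)-k. \tag{5}$$

The joined diagram is a skeleton diagram. Indeed, let $X$ be $X_-$ or $X_+$, and let $Y_1\subset X$. Either $Y_1\supset X_-$, so that $Y_1$ carries all incoming legs, or $X\setminus Y_1$ meets $X_-$ and has size at least $k$ by Eq. (5) and (A1). The mirror argument applies to $Y_2$, so (c) can be used at both joins.

It is also irreducible. Let $Z\ne\emptyset,\mathcal V$. If $Z\cap X_-=\emptyset$, then $Z$ has no incoming leg and $d(Z)=n+\partial Z>k$. The case $Z\cup X_+=\mathcal V$ is the mirror image. In all other cases Eq. (5) and (A1) give $d(Z)\ge k$.

Finally, let $Z$ be internal with $d(Z)=k$. Both sizes on the right of Eq. (5) must then equal $k$, and (A2) forces $X_-\subset Z\subset X_+$. The cuts $X_\pm$ are therefore determined by the diagram, and (b) proves Eq. (4).

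The $\pi NN$ difficulty does not arise because we expose only internal cuts. Cuts through external legs need not have a first or last member.

*The four-quark kernel and the transition amplitude.* From now on $n=2$. Let $\alpha=1,2,3$ label the divisions of four legs into two pairs. For given $\alpha$, a four-leg amplitude is a matrix with one pair as row index and the other as column index. We write $(XY)_\alpha$ for the matrix product, with the two-quark propagator understood between factors. With $T=K+KT$ the two-body t matrix, the kernel of $G^{(4)}_{ir}$ is

$$K^{(4)}=\sum_\alpha K_\alpha+K', \tag{6}$$

where $K'$ is $I^{(4)}$ plus the terms $I^{(3)}$ with a spectator. The pair kernels $K_\alpha$ and their t matrices $T_\alpha$ are those of Ref. [2]:

$$K_\alpha G_0X=(KX+XK-KXK)_\alpha,\qquad T_\alpha G_0X=(TX+XT+TXT)_\alpha. \tag{7}$$

To verify Eq. (6) in the presence of annihilation, consider the minimal nonempty cuts of size four in a diagram of $G^{(4)}_{ir}$. By (a), they are disjoint and have no lines between them. Each is a diagram of some $I^{(j)}$ and uses $j\ge2$ incoming legs, so there are one or two of them. The product $G^{(4)}_{ir}K^{(4)}G_0$ accordingly counts the diagram $1$ or $2-1$ times. By Eq. (3) and (c), it produces no other diagrams.

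This argument survives truncation. Call two vertices equivalent if no cut of size four separates them. Each equivalence class, or block, is a diagram of some $I^{(j)}$; its lines have a definite orientation because $e=0$ in Eq. (3). The minimal cuts above are blocks, and removing them leaves the other blocks unchanged. Suppose only some diagrams are kept in each $I^{(j)}$. Induction on the number of blocks then shows that a diagram occurs once if all its blocks are kept, and otherwise not at all.

Now let $w=gS+Sg$ be the two-quark propagator with one line replaced by $g$. The exact transition amplitude is

$$Ag=\sum_\alpha (KwK)_\alpha+A'g, \tag{8}$$

where $A'$ is the one-particle irreducible part of $A$. The first term consists of two exact Bethe-Salpeter kernels joined by one quark line. Each kernel absorbs one incoming quark and emits one outgoing pair.

To see this, suppose that removing a line $\ell$ disconnects a diagram of $A$. Each side has $\partial\ge4$ and so carries three of the six legs. The line $\ell$ is unique, since two such lines would give three pieces with total boundary $10<12$. The incoming legs lie on different sides, because otherwise there is a cut of size two.

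Let $Z=Z_1\cup Z_2$, where $Z_i$ lies on side $i$ and contains that side's incoming leg. Let $c_i$ count the lines leaving $Z_i$ other than this leg and $\ell$. The skeleton condition gives $c_i\ge2$, with equality only if $Z_i$ contains its end of $\ell$. Hence $d(Z)\geq4$, and $d(Z)=4$ exactly when $c_1=c_2=2$. Condition (A2) therefore says that each side is two-quark irreducible between its outgoing pair and its other two legs, which means that it belongs to $K$. Conversely, two diagrams of $K$ joined by one line form a skeleton diagram. It obeys (A1), since a nonempty cut that lacks an incoming leg has $d(Z)\ge\partial Z\ge4$. This proves Eq. (8).

The proof of Eq. (4), with $X_+=\mathcal V$, also gives the irreducible transition Green function sought in Ref. [6]:

$$G^{(4-2)}_{ir}=\big(G^{(4)}_{ir}A+G_0T^{d}\big)G_0 . \tag{9}$$

Here $T^d$ collects the diagrams with a spectator. In these the other quark turns into three through the full connected four-point function. The four-quark wave function of the tetraquark is thus $G_0(\psi+T^dg)$.

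*Equations in terms of t matrices.* Write $\psi=\sum_\alpha\psi_\alpha+\psi'$, with $\psi_\alpha=K_\alpha G_0\psi+A_\alpha g$ and $A_\alpha g=(KwK)_\alpha$. Let $G_\alpha=G_0+G_0T_\alpha G_0$ and $N_\alpha g=(TwT)_\alpha$. Then $G_\alpha A_\alpha=G_0N_\alpha$ and $G_0\psi=G_\alpha(\psi-\psi_\alpha+A_\alpha g)$, and Eqs. (2) become

$$\begin{aligned}
\psi_\alpha&=T_\alpha G_0(\psi-\psi_\alpha)+N_\alpha g,\\
\psi'&=K'G_0\psi+A'g,\\
\Gamma^*&=(\Lambda+R_t+R_u)\,g+\sum_\alpha\bar N_\alpha G_0(\psi-\psi_\alpha)+\bar A'G_0\psi .
\end{aligned}\tag{10}$$

The terms $R_t$ and $R_u$ are $T-K$ with its legs crossed into the $t$ and $u$ channels; they contain meson and diquark exchange. The term $\Lambda$ consists of the diagrams of $\Delta$ that are two-quark irreducible in all channels.

In the last line we have used $\Delta+\sum_\alpha\bar A_\alpha G_\alpha A_\alpha=\Lambda+R_t+R_u$. The sum over $\alpha$ consists of two amplitudes $T-K$ joined by two lines in a crossed channel, so it lies in $R_t+R_u$. For the converse, let a diagram have both an internal four-line cut and a crossed-channel two-line cut. These divide it into four quadrants with one leg each. Each quadrant needs at least three lines to the others, and at most six lines are available. So there are exactly six, none common to the two cuts, and each quadrant has three. It follows that one line of the two-line cut lies on each side of the four-line cut, and that each side of the two-line cut is a diagram of $T-K$, as required. The same count, with at most four lines available, shows that no diagram is two-quark reducible in two channels.

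Equations (10) are exact and contain no subtractions. The only four-line cuts left in $\Lambda$ are those that isolate a single external leg. If diagrams are dropped from the irreducible inputs, the kernel loses whole diagrams and gains none. In particular, one may set $K'=A'=0$ and retain all pair interactions without any overcounting.

If, in addition, one keeps only the term $TXT$ in Eq. (7) and replaces $T$ by its meson and diquark poles, one recovers the equations of Ref. [6]. We use the notation of Ref. [5] and take for $\Delta$ the two-body kernel of SEFWW, with t matrix $T^{(2)}$. Eliminating $\Gamma^*$ then gives

$$\Phi=\big[V+NG_0\bar N+NG_0T^{(2)}G_0\bar N\big]G^0\Phi . \tag{11}$$

The same elimination in the SEFWW equations gives Eq. (11) without $NG_0\bar N$, the annihilation box of Ref. [3]. This box is $q\bar q$-reducible and cannot be part of $V$. Since $\Gamma^*$ no longer appears, no reinterpretation of $\Gamma^*$ can remove the defect found in Ref. [5].

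*A chirally symmetric truncation.* Correct counting does not by itself ensure chiral symmetry. Let the only vertex be $U$, the antisymmetrized exchange of an effective gluon between local colour currents. In the *ladder truncation* of $\bar AG^{(4)}_{ir}A$, we put $K'=A'=0$ and replace $K$ by $U$ in Eqs. (7) and (8), so that $T=U+UT$. Then $K^{(4)}$ is the four-body kernel used numerically in Ref. [16], together with the annihilation graph required by antisymmetry.

A kernel is called *conserving* if it is the second derivative with respect to $S$ of a sum of skeleton vacuum diagrams, each with its Feynman weight [13]. For vacuum diagrams the skeleton condition is $\partial Y\ge4$ for $Y\ne\emptyset,\mathcal V$.

Let $\langle X,Y\rangle=XG_0Y$ denote the contraction of all four legs, and let $F$ solve the linear four-body equation at zero total momentum

$$F=C+K^{(4)}G_0F,\qquad C=U-\sum_\alpha(U^2)_\alpha . \tag{12}$$

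This is the condition for stationarity in $F$ of

$$\Omega[S,F]=\Omega_{\rm HF}+\sum_{j\ge3}\frac{{\rm Tr}\,U^j}{2j}+\langle C,F\rangle-\tfrac12\langle F,F-K^{(4)}G_0F\rangle , \tag{13}$$

where $\Omega_{\rm HF}$ is the one-vertex diagram and the traces are two-body traces. Let $\Omega[S]$ be the stationary value. Define the self-energy by $\delta\Omega=\Sigma\,\delta S$ and the kernel $K_L$ by $\delta\Sigma=K_L\,\delta S$. The gap equation is $S^{-1}=S_0^{-1}-\Sigma$.

Put $g=\delta S$ and $\psi=\delta F$. Varying Eq. (12) and $\Sigma=\partial\Omega/\partial S$ gives $\psi=K^{(4)}G_0\psi+A_Lg$ and $\delta\Sigma=\Delta_Lg+\bar A_LG_0\psi$, with

$$\Delta_L=\frac{\partial^2\Omega}{\partial S\,\partial S}\bigg|_F,\qquad
A_Lg=\sum_\alpha\big(UwF+FwU-UwFU-UFwU-UwU\big)_\alpha . \tag{14}$$

The bound state equations for $K_L$ are therefore Eqs. (2) with $\Delta_L$ and $A_L$. Their four-body kernel is exactly the ladder kernel.

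We first show that $\Omega[S]$ contains each of its diagrams once, despite the minus signs. Put

$$f_\alpha=(UF+FU-UFU-U^2)_\alpha,\qquad y_\alpha=\sum_{\beta\ne\alpha}f_\beta,\qquad t_\alpha=(UT)_\alpha .$$

Equation (12) reads $F=U+f_\alpha+y_\alpha$. In the pairing $\alpha$ this is $(1-U)F(1-U)=U-U^2+y_\alpha$. Since $(1-U)^{-1}=1+T$, it follows that

$$F=T+(1+T)y_\alpha(1+T),\qquad f_\alpha=t_\alpha+T_\alpha G_0\,y_\alpha . \tag{15}$$

The definition of $f_\alpha$ and the first of Eqs. (15) give

$$\langle U,f_\alpha\rangle-\langle (U^2)_\alpha,F\rangle=\langle(U^2-U^3)_\alpha,F\rangle-\langle U,(U^2)_\alpha\rangle=\langle t_\alpha,y_\alpha\rangle .$$

Summing over $\alpha$ yields $\langle C,F\rangle$, and hence

$$\Omega[S]=\Omega_{\rm HF}+\tfrac12\langle U,U\rangle+\sum_{j\ge3}\frac{{\rm Tr}\,U^j}{2j}+\tfrac12\sum_\alpha\langle t_\alpha,y_\alpha\rangle . \tag{16}$$

The first three terms are the usual one-vertex, two-vertex and ring diagrams, with their Feynman weights.

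By Eq. (15), a diagram of $f_\alpha$ is a chain of at least two links in the pairing $\alpha$. All links are $U$, except at most one taken from $y_\alpha$. By induction it is a skeleton diagram, is reducible in the pairing $\alpha$ only, and occurs once. Joining two such diagrams along four lines gives a skeleton vacuum diagram, by Eq. (3) applied to $\partial$. By (b), the sum $\sum_\alpha\langle t_\alpha,y_\alpha\rangle$ counts this diagram once for each cut $X_1$ that has $t_\alpha$ inside and $y_\alpha$ outside. We must show that there are exactly two such cuts.

Given one, iteration of Eq. (15) produces nested four-line cuts $X_1\subset\dots\subset X_r$, which we call *joints*. They divide the diagram into $r+1$ rings. Each ring has at least three beads, with neighbouring beads joined by two lines. A bead is either one vertex or everything beyond a joint. The two sides of a joint are reducible in different pairings.

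Say that two cuts *cross* if all four quadrants they define are nonempty. We claim that the joints are precisely the four-line cuts that have at least two vertices on each side and are crossed by no four-line cut.

If two four-line cuts cross, each quadrant needs four lines and at most eight are available. This forces a ring of four quadrants joined by pairs of lines. Both sides of either cut are then reducible in the same pairing, so a joint is never crossed.

Conversely, let $Z$ be an uncrossed four-line cut with at least two vertices on each side. It splits at most one side of each joint. Take the first $i$ for which $Z$ splits $X_i$, or $i=r+1$ if there is none. Then $Z$ is a union of beads of the $i$th ring, and, having four lines, it is an arc of that ring. If this arc and its complement both had two or more beads, the arc shifted by one bead would cross it. So $Z$ or its complement is a single bead. As it is not a single vertex, $Z$ defines a joint.

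The diagram thus determines its joints. The only choices for $X_1$ are the two ends of the sequence, and both qualify. This cancels the factor $\tfrac12$ in Eq. (16). Single rings have no joints, so they are not counted again.

As a check, for a one-component field in zero dimensions with $S=1$, Eq. (13) gives

$$\Omega=\tfrac18U+\tfrac1{48}U^2+\tfrac1{48}U^3+\big(\tfrac1{128}+\tfrac1{32}\big)U^4+\big(\tfrac1{320}+\tfrac1{32}+\tfrac1{16}\big)U^5+\cdots,$$

and these are the symmetry factors of the corresponding graphs.

The exact kernel is the second derivative of the sum of all skeleton vacuum diagrams, and each of its diagrams closes into a definite vacuum diagram. Therefore $K_L$ is a partial sum of the exact kernel. It is $q\bar q$-irreducible and free of overcounting.

It is also minimal. Closing the incoming pair and the outgoing pair of a ladder-truncation diagram turns each $N_\alpha$ into a chain of $U$'s. The result is a ring, or a sequence of rings, in Eq. (16), so $K_L$ contains the ladder truncation. Conversely, every diagram of Eq. (16) with four or more vertices arises in this way: open one line in each end ring between adjacent vertices, or two such lines with distinct end points if there is only one ring. Any conserving kernel that contains the ladder truncation must therefore contain all of $K_L$ from fourth order on. The remaining terms make $K_L$ exact through third order.

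It remains to derive the Ward–Takahashi identities. As usual, we assume a regularization that respects the symmetry. Let $S$ and $F$ be any solution of the gap equation and Eq. (12). Apply to all their legs an infinitesimal local flavour rotation, vector or axial, with traceless generator $\tau$ and momentum $P$.

The vertex $U$ is invariant, so the rotated $S$ and $F$ solve the same equations with $S_0^{-1}$ rotated. To first order, $\Gamma=-\delta S^{-1}$ and $\psi=\delta F$ therefore satisfy

$$\psi=K^{(4)}G_0\psi+A_LG_0\Gamma,\qquad \Gamma=-\delta S_0^{-1}+\Delta_LG_0\Gamma+\bar A_LG_0\psi . \tag{17}$$

These are the tetraquark equations with a driving term. Take Euclidean conventions and equal current masses $m$. Let $\Gamma_\mu$, $\Gamma_{5\mu}$ and $\Gamma_5$ be the solutions driven by $\gamma_\mu\tau$, $\gamma_5\gamma_\mu\tau$ and $\gamma_5\tau$, respectively. Wherever these solutions are unique, linearity gives

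$$\begin{aligned}
iP_\mu\Gamma_\mu&=S^{-1}(p_+)\tau-\tau S^{-1}(p_-),\\
P_\mu\Gamma_{5\mu}+2im\Gamma_5&=S^{-1}(p_+)\,i\gamma_5\tau+i\gamma_5\tau\,S^{-1}(p_-),
\end{aligned}\tag{18}$$

with $p_\pm=p\pm P/2$.

For $m=0$ and $P=0$ the driving term vanishes. If chiral symmetry is dynamically broken, so that the scalar part $B(p^2)$ of $S^{-1}$ is nonzero, the homogeneous equations have the solution $\Gamma^*\propto\gamma_5\tau B(p^2)$. This is the massless pion. Its four-quark component $\psi$ is the chiral rotation of $F$.

Our counting statements hold to all orders of the skeleton expansion, whereas Eq. (18) holds for any solution of the truncated equations. We have not proved that a solution with $B\ne0$ exists, and we have computed no masses. Unlike the exact $\Delta$, the term $\Delta_L$ is not free of four-quark cuts. Moreover, the protected pion is that of the coupled system, and the pole of the input ladder $T$ need not be massless. If parquet amplitudes are used instead of ladders, the first of Eqs. (10) has the form of the differentiated parquet equation from which Kugler and von Delft [14] built a conserving vertex. That route requires the nonlinear parquet equations to be solved first. Equations (12)–(14) require, at given $S$, only linear equations with the four-body ladder kernel.

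---

[1] W. Heupel, G. Eichmann, and C. S. Fischer, Phys. Lett. B **718**, 545 (2012).

[2] A. M. Khvedelidze and A. N. Kvinikhidze, Theor. Math. Phys. **90**, 62 (1992).

[3] A. N. Kvinikhidze and B. Blankleider, Phys. Rev. D **90**, 045042 (2014).

[4] N. Santowsky, G. Eichmann, C. S. Fischer, P. C. Wallbott, and R. Williams, Phys. Rev. D **102**, 056014 (2020).

[5] B. Blankleider and A. N. Kvinikhidze, arXiv:2102.05818.

[6] A. N. Kvinikhidze and B. Blankleider, "Covariant tetraquark equations in quantum field theory," arXiv:2102.09558.

[7] B. Blankleider and A. N. Kvinikhidze, "Exact unified tetraquark equations," arXiv:2404.12409.

[8] A. N. Kvinikhidze and B. Blankleider, Nucl. Phys. A **574**, 788 (1994).

[9] J. G. Taylor, Nuovo Cimento Suppl. **1**, 857 (1963); D. R. Phillips and I. R. Afnan, arXiv:nucl-th/9311029.

[10] J.-C. Picard and M. Queyranne, Math. Program. Stud. **13**, 8 (1980); E. A. Dinitz, A. V. Karzanov, and M. V. Lomonosov, in *Studies in Discrete Optimization* (Nauka, Moscow, 1976).

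[11] S. Yokojima, M. Komachiya, and R. Fukuda, Nucl. Phys. B **390**, 319 (1993).

[12] M. E. Carrington, W.-J. Fu, T. Fugleberg, D. Pickering, and I. Russell, arXiv:1310.3295.

[13] G. Baym, Phys. Rev. **127**, 1391 (1962); H. J. Munczek, Phys. Rev. D **52**, 4736 (1995).

[14] F. B. Kugler and J. von Delft, arXiv:1807.02898.

[15] "The axial-vector Ward–Takahashi identity from the $n$PI effective action: quarks, the massless pion, and chromomagnetic mass generation," arXiv:2612.48456.

[16] G. Eichmann, C. S. Fischer, and W. Heupel, Phys. Lett. B **753**, 282 (2016).
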